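\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\LH}{\mbox{\textsc{Linear Harmonic}}}
\newcommand{\SuperH}{\mbox{\textsc{Super Harmonic}}}
\newcommand{\AH}{\mbox{\textsc{Advanced Harmonic}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Online bin packing below the Harmonic lower bound,\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online bin packing asks us to place items into few unit bins without knowing the items still to come. Heydrich and van Stee showed that an asymptotic competitive ratio of $1.5813$ is achievable, although no {\SuperH} algorithm does better than $19/12\approx1.58333$. Their proof, like those of the later improvements, uses an algorithm that consults exact item sizes and revises its plans, together with a computer search over many knapsack problems.

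We prove the same theorem by hand. Our algorithm rounds each item, colors it at once, and never revises a decision. Its parameters come from a single formula, and its analysis has three cases. The competitive ratio can be made arbitrarily close to $253/160=1.58125$, and we show that this is tight for the algorithm.
\end{abstract}

\section{Introduction}

An instance of online bin packing is a list $\sigma$ of \emph{items} with sizes in $(0,1]$, revealed one at a time. An algorithm has to put each item into a \emph{bin} of capacity 1 before it sees the next one, and it cannot move the item afterwards. We write $\A(\sigma)$ for the number of bins that algorithm $\A$ uses, and $\opt(\sigma)$ for the least number of bins that can hold $\sigma$. The usual measure of quality is the \emph{asymptotic competitive ratio}
\[
\mathcal R^\infty_\A=\limsup_{n\to\infty}\ \sup\{\A(\sigma)/n : \opt(\sigma)=n\}.
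\]

The \textsc{Harmonic} algorithm of Lee and Lee~\cite{LL} packs items from $(\frac1{k+1},\frac1k]$ in groups of $k$, one group per bin, and its ratio approaches $1.691$. We name items after these intervals.

\begin{definition}
A size $x\in(\frac1{k+1},\frac1k]$ has \emph{type} $k$. It is \emph{large} if $k=1$, \emph{medium} if $k=2$, and \emph{small} if $k\ge3$. A small size with $k\ge6$ is also called \emph{tiny}.
\end{definition}

\paragraph{The {\SuperH} framework}
\textsc{Harmonic} wastes a lot of space next to large items. Its successors~\cite{LL,RBLL,Seiden} use finer size classes and color a fixed fraction of each class red. Blue items are grouped as before. Red items form smaller groups, which can share a bin with a blue group. The items of the smallest class, known as \emph{sand}, get bins of their own. Seiden~\cite{Seiden} formalized this scheme under the name {\SuperH} and obtained the ratio $1.58889$.

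Ramanan et al.~\cite{RBLL} proved that such algorithms cannot beat $19/12$. We sketch the reason, since it suggests our approach. Suppose that the algorithm makes $\rho$ blue groups per unit of sand, and $b$ blue pairs per item of size just above $1/3$. A fraction $1-2b$ of the latter items is then red. Consider two inputs.
\begin{itemize}
\item Every optimal bin holds an item just above $1/2$, an item just above $1/3$, and almost $1/6$ of sand. The blue groups alone take $1+b+\rho/6$ bins per optimal bin.
\item Every optimal bin holds an item just above $1/3$ and an item just below $2/3$, chosen so that their classes are not combined. This takes $1+b+(1-2b)$ bins per optimal bin.
\end{itemize}
The average of the two costs is $3/2+\rho/12$, which is $19/12$ for $\rho=1$.

Heydrich and van Stee~\cite{HvS} got past this barrier, to $1.5813$, by defeating the second input. Their algorithm matches medium and large items by exact size and postpones the coloring of medium items. The proof involves marks, bonus items, a post-processing of the input, and dual linear programs whose feasibility is checked by computer.

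\paragraph{Our contribution}
We concede the second input and lower $\rho$ instead. Coloring one fortieth of the sand red gives $\rho=39/40$ and $3/2+\rho/12=253/160$. We show that no other input is worse, which gives a new proof of the main theorem of~\cite{HvS}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,10^{-5}]$ there is a deterministic online bin packing algorithm $\A$ such that, for all inputs $\sigma$,
\[
\A(\sigma)\le(1+\eps)\,\tfrac{253}{160}\,\opt(\sigma)+O_\eps(1).
\]
In particular, $\mathcal R^\infty_\A<1.5813$.
\end{theorem}

Exact sizes, postponed colors, marks and post-processing all become unnecessary. To dispense with the computer as well, we let the number of blue groups per item be a capped \emph{linear} function of the item size. It has the same slope $\rho$ for all types and no constant term for tiny items. Each knapsack problem then reduces to counting the few items of a bin that are larger than $1/6$. The proof uses no outside results. Its price is a large additive constant, of order $\eps^{-1}\log\eps^{-1}$.

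\paragraph{Related results}
The closest work is the algorithm {\AH} of Balogh et al.~\cite{AH}, which has ratio $1.57829$. Martin~\cite{Martin} retuned its parameters to get $1.57822$. These bounds are stronger than Theorem~\ref{thm:main}. However, {\AH} still uses exact sizes and groups whose role changes over time. It has 212 size classes, and its ratio is certified by computer in 402 scenarios (as counted in~\cite{Martin}). No online algorithm has a ratio below $1.54278$~\cite{LB}.

Several of our ingredients are borrowed. The language of containers, and the weights $1$, $w$ and $1-w$ determined by a threshold (Section~\ref{sec:weights}), are from~\cite{AH}, which builds on~\cite{Seiden}. Letting sand share bins with other items is not new either. It is done in~\cite{AH}, and~\cite{Martin} also attributes red sand to the framework of Heydrich and van Stee, though their full version does not use it. Red fractions that decrease linearly over the medium range appear in~\cite{HvS}, as does the heuristic of fixing the blue weight per unit size of tiny items. What we add is the observation that red sand makes exact sizes unnecessary for the ratio $1.5813$, the formula~(\ref{eq:br}), and the analysis in Section~\ref{sec:offline}.

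\section{The algorithm \LH}

Fix $\eps\in(0,10^{-5}]$ and let $\delta=\eps/10$.

\paragraph{Rounding}
Let $X$ be the finite set consisting of $\frac12,\frac13,\frac14,\frac15,\frac16$ and all numbers $(1+\eps)^{-j}>\delta$ with $j=0,1,2,\dots$. An item of size more than $\delta$ is rounded up to the nearest element of $X$.

Items of size at most $\delta$ are \emph{sand}, and we collect them in \emph{bundles}. A bundle is a space of size $1/6$ which is packed exactly like an item of size $1/6$. Arriving sand goes into the open bundle, and we start a new bundle if none is open. A bundle is closed as soon as it holds more than $1/6-\delta$, so it never overflows. For the analysis, a sand item of size $y$ has rounded size $(1+\eps)y$ and counts as tiny. Since $(1+\eps)(1/6-\delta)\ge1/6$, the rounded sizes in a closed bundle add up to at least $1/6$.

From now on, \emph{size} and \emph{type} refer to rounded sizes, and we say \emph{true size} for the original ones. The following is immediate from the choice of $X$.

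\begin{property}\label{p:round}
Rounding increases a size by a factor of at most $1+\eps$. An item of type $k\le5$ has true size more than $1/(k+1)$.
\end{property}

\paragraph{Parameters}
We use the constants
\[
\rho=\tfrac{39}{40},\qquad e_1=\tfrac{41}{80},\quad e_2=\tfrac3{32},\quad e_3=\tfrac3{50},\quad e_4=e_5=\tfrac1{30},\quad e_k=0\ \text{ for }k\ge6.
\]
For a size $x$ of type $k$, we define
\begin{equation}\label{eq:br}
m=\max\{1,\lfloor k/3\rfloor\},\qquad
b(x)=\min\Bigl\{\frac1k,\ \rho x+e_k\Bigr\},\qquad
r(x)=\frac{1-k\,b(x)}{m}.
\end{equation}
Large items have $b(x)=1$ and $r(x)=0$.

\paragraph{Containers}
A \emph{blue container} for size $x$ has slots for $k$ items of that size, and its \emph{volume} is $kx$. A \emph{red container} has $m$ slots and volume $mx$. We color a fraction $\alpha(x)=m\,r(x)=1-k\,b(x)\in[0,1)$ of the items of size $x$ red. Thus $b(x)$ and $r(x)$ are the numbers of blue and red containers per item.

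A bin receives at most one container of each color, with total volume at most 1, so the packing is feasible. A container is \emph{lone} if its bin has no other container. Algorithm~\ref{alg} gives the packing rule.

\begin{algorithm}[ht]
\caption{\label{alg}The rule of {\LH} for an item or a new bundle of size $x\in X$. All counters $n_x$ start at 0.}
\begin{algorithmic}[1]
\State $n_x\gets n_x+1$
\State Let $c$ be red if $\lfloor\alpha(x)n_x\rfloor>\lfloor\alpha(x)(n_x-1)\rfloor$, and blue otherwise.
\If{no container of color $c$ for size $x$ has a free slot}
  \State Create such a container, and let $v$ be its volume.
  \If{some lone container of the other color has volume at most $1-v$}
    \State Put the new container into the bin of any such container.
  \Else
    \State Put the new container into a new bin.
  \EndIf
\EndIf
\State Put the item or bundle into a free slot of the container of color $c$ for size $x$.
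\end{algorithmic}
\end{algorithm}

\subsection{Properties of the algorithm}

\begin{invariant}\label{inv}
The volumes of a lone blue container and a lone red container add up to more than~1.
\end{invariant}
\begin{proof}
Otherwise, the later of the two would not have been put into a new bin.
\end{proof}

\begin{property}\label{p:count}
For each $x\in X$, there are at most $b(x)n_x+1$ blue containers and at most $r(x)n_x+1$ red containers for size $x$.
\end{property}
\begin{proof}
There are $\lfloor m\,r(x)n_x\rfloor$ red items and $\lceil k\,b(x)n_x\rceil$ blue items of size $x$, counting bundles. For each color, only the last container can have a free slot.
\end{proof}

We also need some estimates for $b$ and $r$.

\begin{property}\label{p:tiny}
If $x$ is tiny, then $mx\le\frac13$, $\ b(x)=\rho x$, and
$\ r(x)/x\le\min\bigl\{0.6,\ \frac1{mx}-3\rho\bigr\}$.
\end{property}
\begin{proof}
We have $m\ge2$ and $3m\le k\le3m+2$. Hence $mx\le m/k\le1/3$. As $\rho x<1/k$, we get $b(x)=\rho x$ and $r(x)/x=(1/x-k\rho)/m$. This is at most $\frac1{mx}-3\rho$ because $k\ge3m$. Since $1/x<k+1$, it is also at most
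\[
\frac{1+k/40}{m}\le\frac{1.05}{m}+0.075\le0.6.\qedhere
\]
\end{proof}

\begin{property}\label{p:mid}\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is medium, then $b(x)\ge0.41875$. Consequently $r(x)\le0.1625$ and $b(x)+r(x)=1-b(x)\le0.58125$. Moreover $b(x)+r(x)/5\le1.36x$, and $r(x)=0$ for $x\ge5/12$.
\item[(b)] If $x$ has type 3, 4 or 5, then $b(x)+r(x)\le1.575x$, and
\[
b(x)+r(x)/5\le\lambda x+\tfrac14\max\{0,\,1.3-\lambda\}\qquad\text{for every }\lambda\ge1.
\]
Moreover $r(x)=0$ for $x\ge0.29$.
\end{enumerate}
\end{property}
\begin{proof}
In both parts $m=1$. Let $b_k=\frac\rho{k+1}+e_k$ and $u_k=\frac15+(1-\frac k5)b_k$. The values we need are these:
\begin{center}
\begin{tabular}{cccc}
\toprule
$k$ & $b_k$ & $(k+1)\bigl(1-(k-1)b_k\bigr)$ & $(k+1)u_k$\\
\midrule
2 & $0.41875$ & (not used) & $1.35375$\\
3 & $0.30375$ & $1.57$ & $1.286$\\
4 & $137/600$ & $1.575$ & $737/600<1.23$\\
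5 & $47/240$ & $1.3$ & $1.2$\\
\bottomrule
\end{tabular}
\end{center}
Since $b_k<1/k$, we have $b_k\le b(x)\le b_k+\rho\bigl(x-\frac1{k+1}\bigr)$. Therefore, for $\lambda\ge1$,
\begin{align*}
b(x)+r(x)&=1-(k-1)b(x)\le1-(k-1)b_k,\\
b(x)+r(x)/5&=\tfrac15+\bigl(1-\tfrac k5\bigr)b(x)\le u_k+\lambda\bigl(x-\tfrac1{k+1}\bigr)
=\lambda x+\frac{(k+1)u_k-\lambda}{k+1}.
\end{align*}
The inequalities now follow from the table and $x>\frac1{k+1}$; in (a) we take $\lambda=1.36$. Finally, $r(x)=0$ once $\rho x+e_k\ge1/k$, and we have $\frac5{12}\rho+e_2=\frac12$ and $0.29\rho+e_3>\frac13$. Sizes of type 4 and 5 are below $0.29$.
\end{proof}

\section{Weights}\label{sec:weights}

Let $\A$ denote \LH. Fix an input $\sigma$ and consider the final packing. Let $\theta$ be the largest value of $1-v$ over the volumes $v$ of the lone blue containers, and let $\theta=0$ if there are none. Define
\[
w=\begin{cases}
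0&\text{if }\theta\le0.29,\\
4/5&\text{if }0.29<\theta<5/12,\\
1&\text{if }\theta\ge5/12.
\end{cases}
\]

\begin{definition}
A blue container is \emph{heavy} if its volume is at least $1-\theta$. A red container is \emph{heavy} if its volume is more than $\theta$. All other containers are \emph{light}. A heavy container has weight $1$, a light blue one has weight $w$, and a light red one has weight $1-w$.
\end{definition}

The weight of an item of size $x\in X$ is
\[
W(x)=b(x)\cdot(\text{weight of a blue container for }x)+r(x)\cdot(\text{weight of a red container for }x).
\]
A sand item of size $x$ gets its share of the weight of a bundle, namely $6x\,W(1/6)$. Every bound that we prove for tiny items has the form $W(x)\le Dx$, with $D$ independent of $x$. Such a bound applies to $x=1/6$ and hence also to sand, so sand needs no separate treatment in Section~\ref{sec:offline}.

\begin{theorem}\label{thm:weights}
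$\A(\sigma)$ is at most the total weight of the items of $\sigma$ plus $2|X|+1$.
\end{theorem}
\begin{proof}
Lone blue containers are heavy by the definition of $\theta$. Lone red containers are heavy by Invariant~\ref{inv}, or trivially if $\theta=0$. Two containers that share a bin weigh at least $w+(1-w)=1$ together. So $\A(\sigma)$ is at most the total weight of all containers, which by Property~\ref{p:count} is at most $\sum_{x\in X}\bigl(n_xW(x)+2\bigr)$.

This sum counts bundles instead of sand. The sand in a closed bundle weighs at least $W(1/6)$. There is at most one open bundle, and it contributes $W(1/6)\le1$.
\end{proof}

\section{The offline solution}\label{sec:offline}

Let $R=253/160=1.58125$. Let $S$ be the set of items in one bin of an optimal packing, and let $W(S)$ be their total weight. By Property~\ref{p:round}, the sizes in $S$ add up to at most $1+\eps$. We show that
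\begin{equation}\label{eq:goal}
W(S)\le(1+\eps)R,
\end{equation}
taking the three values of $w$ in turn.

\subsection{The two extreme cases}

\begin{lemma}\label{lem:low}
If $\theta\le0.29$, then (\ref{eq:goal}) holds.
\end{lemma}
\begin{proof}
It suffices to show that $W(x)\le1.58x$ for every item. A small item has $W(x)\le b(x)+r(x)\le1.575x$ by Properties~\ref{p:tiny} and~\ref{p:mid}(b).

As $w=0$, a blue container has weight 0 unless its volume is at least $0.71$. Thus a large item has $W(x)\le x/0.71<1.58x$. A medium item with $x<0.355$ has $W(x)\le r(x)\le0.1625<x$. A medium item with $x\ge0.355$ has
\[
W(x)\le1-b(x)\le1-b(0.355)=0.560125<1.58\cdot0.355\le1.58x.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:high}
If $\theta\ge5/12$, then (\ref{eq:goal}) holds.
\end{lemma}
\begin{proof}
By Properties~\ref{p:tiny} and~\ref{p:mid}, the volume of a red container is below $5/12$ whenever $r(x)>0$. Such a container is light and has weight $1-w=0$. Hence an item of type $k$ has $W(x)=b(x)\le\rho x+e_k$. For $k\ge2$ we have $e_k\le0.3/(k+1)<0.3x$. So if $S$ has no large item, then $W(S)\le1.275(1+\eps)$.

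If $S$ has a large item, its other items have total true size less than $1/2$. At most two of them are not tiny. If there are two, then neither is medium and at most one has type 3. So the values $e_k$ of the other items add up to at most $\max\{e_2,\,e_3+e_4\}=3/32$, and
\[
W(S)\le\rho(1+\eps)+\tfrac{41}{80}+\tfrac3{32}=R+\rho\eps.\qedhere
\]
\end{proof}

\subsection{The intermediate case}

Now let $0.29<\theta<5/12$, so that light blue containers weigh $4/5$ and light red ones weigh $1/5$. There is a trade-off here. When $\theta$ is low, more tiny items have heavy red containers. But then medium items must be bigger to have heavy blue containers, which leaves less room for tiny items. To express this, let
\[
\varphi=\min\{\theta,\tfrac13\},\qquad
\lambda=\max\Bigl\{1.1,\ \frac1\varphi-2\rho\Bigr\},\qquad
Q=(\rho+\lambda)\varphi,\qquad
g=\tfrac14\max\{0,\,1.3-\lambda\}.
\]
We claim that
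\begin{equation}\label{eq:num}
1.1\le\lambda<1.5,\qquad Q\le0.718,\qquad Q+g\le0.743.
\end{equation}
The first two bounds follow from $0.29<\varphi\le1/3$ and $Q=\max\{2.075\varphi,\,1-\rho\varphi\}$. For the third, if $\lambda\ge1.2$ then $g\le0.025$. If $\lambda<1.2$, then $\varphi>1/3.15$, so $Q\le0.692$, while $g\le0.05$.

\begin{lemma}\label{lem:items}
Let $0.29<\theta<5/12$, and consider an item of size $x$.
\begin{enumerate}
\item[(a)] If it is tiny, then $W(x)\le\lambda x$.
\item[(b)] If it has type 3, 4 or 5, then $W(x)\le\lambda x+g$ and $W(x)\le1.3x$.
\item[(c)] If it is medium, then $W(x)\le\lambda x+0.41875+(Q-\lambda)/2$.
\end{enumerate}
In particular, every small item has $W(x)\le1.5x$.
\end{lemma}
\begin{proof}
(a) We use Property~\ref{p:tiny}. If the red container is light, then $W(x)\le(\rho+0.6/5)x<1.1x$. If it is heavy, then $\varphi\le\theta<mx$, so $W(x)\le\bigl(\frac1{mx}-2\rho\bigr)x\le\lambda x$.

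(b) By Property~\ref{p:mid}(b), either $r(x)=0$ or the red container is light. So $W(x)\le b(x)+r(x)/5$. Now apply the same property, once with $\lambda$ and once with $1.3$.

(c) Let $x_0=(1-\varphi)/2\in[\frac13,0.355)$ and $h=1-\rho x_0-e_2$, and note that $h>0.56$. We have $h-\lambda x_0=0.41875+(Q-\lambda)/2$, so we must show that
\[
W(x)\le h+\lambda(x-x_0).
\]
If $x\ge x_0$, this follows from $W(x)\le1-b(x)\le h$. If $x<x_0$, then $x_0>1/3$, so $\varphi=\theta$ and $2x<1-\theta$. The blue container is therefore light, and
\[
W(x)\le\tfrac45b(x)+r(x)=1-\tfrac65b(x)\le0.4975.
\]
On the other hand, $x_0-x<0.022$, so $h+\lambda(x-x_0)>0.56-1.5\cdot0.022>0.5$.
\end{proof}

\begin{lemma}\label{lem:middle}
If $0.29<\theta<5/12$, then (\ref{eq:goal}) holds.
\end{lemma}
\begin{proof}
We show that $W(S)\le R+1.5\eps$. The set $S$ has at most two items that are not small, and at most one large item. Recall that a medium item weighs at most $0.58125=R-1$, and a small item weighs at most $1.5$ times its size.

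\medskip\noindent\textbf{Case 1: $S$ has a large item of size at least $1-\theta$.}
This item weighs 1, and the other items have total size at most $\theta+\eps$. If one of them is medium and larger than $\theta$, then the rest are small and have total size less than $\eps$. This gives $W(S)\le1+(R-1)+1.5\eps$.

Suppose that there is no such medium item. If $\theta\le1/3$, then all the other items are small, and $W(S)\le1+1.5(1/3+\eps)$. If $\theta>1/3$, then $\lambda=1.1$, and a medium item of $S$ has a light red container. By Lemma~\ref{lem:items}(a,b) and Property~\ref{p:mid}(a), all the other items then satisfy $W(x)\le1.36x$. Hence $W(S)\le1+1.36(5/12+\eps)<1.57+1.5\eps$.

\medskip
In the remaining cases, any large item of $S$ is smaller than $1-\theta$ and thus weighs $0.8$.

\medskip\noindent\textbf{Case 2: At most one item of $S$ is not small.}
If there is such an item, its weight exceeds $1.5$ times its size by at most $\max\{0.8-0.75,\ 0.58125-0.5\}=0.08125$. So $W(S)\le1.5(1+\eps)+0.08125=R+1.5\eps$.

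\medskip\noindent\textbf{Case 3: $S$ has a large item and a medium item.}
The other items have total true size less than $1/6$, so they are tiny. The large item has $W(x)\le\lambda x+0.8-\lambda/2$. By Lemma~\ref{lem:items} and~(\ref{eq:num}),
\begin{align*}
W(S)&\le\lambda(1+\eps)+0.8-\lambda/2+0.41875+(Q-\lambda)/2\\
&=1.21875+Q/2+\lambda\eps\le1.57775+1.5\eps.
\end{align*}

\noindent\textbf{Case 4: $S$ has two medium items.}
The other items have total true size less than $1/3$. They are small, and at most one of them is not tiny. By Lemma~\ref{lem:items} and~(\ref{eq:num}),
\begin{align*}
W(S)&\le\lambda(1+\eps)+2\cdot0.41875+(Q-\lambda)+g\\
&=0.8375+Q+g+\lambda\eps\le1.5805+1.5\eps.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:low}, \ref{lem:high} and~\ref{lem:middle}, every bin of an optimal packing satisfies~(\ref{eq:goal}). Summing over these bins and applying Theorem~\ref{thm:weights}, we get
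\[
\A(\sigma)\le(1+\eps)R\cdot\opt(\sigma)+2|X|+1.
\]
The set $X$ depends only on $\eps$, and $(1+10^{-5})R<1.58127$.
\end{proof}

\section{Lower bound}

Our analysis of {\LH} is tight up to the factor $1+\eps$. Let $0<\eta<1/100$, and take $n$ items of each of the true sizes $\frac12+\eta$, $\frac13+\eta$ and $\frac16-2\eta$, in any order. The optimum is $n$. No two blue containers share a bin, and there are at least $b(x)n_x$ of them for each size $x$. The algorithm therefore uses at least
\[
n\Bigl(1+0.41875+\rho\bigl(\tfrac16-2\eta\bigr)\Bigr)=n(R-2\rho\eta)
\]
bins. Letting $\eta$ tend to 0 shows that its asymptotic competitive ratio is at least $253/160$.

\end{document}
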